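\documentclass{amsart}
\usepackage{mathptmx, amscd, amssymb, enumerate, colonequals}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dR}{\mathrm{dR}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\to}{\longrightarrow}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
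\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}

\begin{document}
\title{Optimal bounds for Frobenius on the cohomology of thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatt, Blickle, Lyubeznik, Singh, and Zhang asked whether Frobenius embeds the cohomology of a smooth variety $X\subset\PP^n$ into that of a thickening whose order depends only on $\dim X$. We prove that the order $\dim X+1$ suffices if $p>\dim X$ and the polarized variety lifts modulo $p^2$. This covers all curves and all complete intersections, and the bound is sharp. In general the answer is negative: we give counterexamples in every positive characteristic and every dimension at least two. When the canonical bundle is trivial, we show that liftability is also necessary.
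\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix an algebraically closed field $\FF$ of characteristic $p>0$, and let $I\subset S\colonequals\FF[x_0,\dots,x_n]$ be the ideal of a smooth variety $X\subset\PP^n$ of positive dimension. For $t\ge1$, write $X_t$ for the subscheme defined by $I^t+I^{[p]}$, where $I^{[p]}$ is the Frobenius power of $I$. If $t\le p$, this is the usual $t$-th thickening, defined by $I^t$. Taking $p$-th powers gives a ring homomorphism from $S/I$ to $S/(I^t+I^{[p]})$, and hence maps
\[
\tilde F_t\colon H^k(X,\calO_X)\to H^k(X_t,\calO_{X_t}).
\]
Their kernels decrease with $t$. Bhatt, Blickle, Lyubeznik, Singh, and Zhang asked how soon the kernels vanish:

\begin{question}[{\cite[Question~1.1]{BBLSZ}}]
\label{question:main}
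Can one choose $t\le p$, as a function of $\dim X$ alone, so that $\tilde F_t$ is injective in every cohomological degree?
\end{question}

They showed that $t=\dim X+1$ works for elliptic curves, and for hypersurfaces with $p>\dim X$, see \cite[Theorem~1.2]{BBLSZ}; Calabi-Yau hypersurfaces had been studied by Bhatt and Singh \cite{BS}. For complete intersections, \cite[Theorem~1.3]{BBLSZ} gives a bound that depends on $n$ and on the degrees of the equations. We prove:

\begin{theorem}
\label{theorem:main}
Let $X\subset\PP^n$ be a smooth variety, and let $k\ge0$. Assume one of the following:
\begin{enumerate}[\quad\rm(1)]
\item $k\le1$;
\item the pair $(X,\calO_X(1))$ lifts to the Witt vectors $W_2(\FF)$, and $k\le p$;
\item $X$ is a complete intersection.
\end{enumerate}
Then $\tilde F_{k+1}\colon H^k(X,\calO_X)\to H^k(X_{k+1},\calO_{X_{k+1}})$ is injective.
\end{theorem}

Thus, for $p>\dim X$, the value $t=\dim X+1$ answers Question~\ref{question:main} for every embedded curve, every complete intersection, and every liftable polarized variety. The order $k+1$ cannot be lowered for any $k\ge1$ or any $p$, and for $k\ge p$ there are liftable pairs for which no $t\le p$ works, see Example~\ref{example:sharp}.

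For varieties with trivial canonical bundle, the lifting hypothesis is necessary:

\begin{theorem}
\label{theorem:cy}
Let $X\subset\PP^n$ be a smooth variety of dimension $d<p$, with $\omega_X\cong\calO_X$. The following are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $X$ lifts to a closed subscheme of $\PP^n_{W_2(\FF)}$, flat over $W_2(\FF)$;
\item the pair $(X,\calO_X(1))$ lifts to $W_2(\FF)$;
\item $\tilde F_{d+1}$ is injective in every cohomological degree;
\item $\tilde F_t$ is injective on $H^d(X,\calO_X)$ for some $t\le p$.
\end{enumerate}
\end{theorem}

In full generality, Question~\ref{question:main} has a negative answer in each dimension greater than one. It remains negative if $t$ is allowed to exceed $p$, and to depend on $p$:

\begin{theorem}
\label{theorem:negative}
Let $p$ be any prime, and let $2\le k\le d$.
\begin{enumerate}[\quad\rm(1)]
\item There is a projective embedding of a product $X$ of $d$ elliptic curves for which $\tilde F_t$ has a nonzero kernel on $H^k(X,\calO_X)$ for all $t\le p$.
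\item For each $n\ge4d+4$, there is a smooth variety $X\subset\PP^n$ of dimension $d$ for which $\tilde F_t$ has a nonzero kernel on $H^k(X,\calO_X)$ for all $t\le(n-4d-3)(p-1)$.
\end{enumerate}
\end{theorem}

The variety in (1) lifts to characteristic zero, so the line bundle cannot be omitted from Theorem~\ref{theorem:main}(2). As for (2), the map $\tilde F_t$ is always injective for $t>(n-d)(p-1)$, see Remark~\ref{remark:trivial}. Hence, for fixed $d\ge2$ and $p$, the least order that works for all smooth $d$-folds in $\PP^n$ is $(p-1)n+O(1)$. This growth disappears for sufficiently positive embeddings, with no lifting hypothesis:

\begin{theorem}
\label{theorem:veronese}
Let $\calL$ be an ample line bundle on a smooth projective variety $X$. For all $m\gg0$ and every embedding $X\subset\PP^n$ with $\calO_X(1)\cong\calL^m$, the map $\tilde F_t$ is injective on $H^k(X,\calO_X)$ whenever $t>kp/2$.
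\end{theorem}

This bound is sharp if $p=2$ or $k=2$, see Remark~\ref{remark:veronese}.

Our main tool is Theorem~\ref{theorem:kernel}. Under a vanishing condition of Akizuki-Nakano type, it computes the kernel of $\tilde F_t$ for $k<t\le p$ in terms of the de Rham cohomology of $X$ and the hyperplane class. Several earlier ideas enter here. Ogus \cite{Ogus:Hasse} related the order of vanishing of the Hasse invariant of a Calabi-Yau family to the Hodge and conjugate filtrations, and Bhatt and Singh \cite{BS} connected that order with thickenings. The Deligne-Illusie decomposition is applied to negative twists on a hypersurface in \cite[Remark~3.6]{BS}. The passage from Akizuki-Nakano vanishing on $X$ to Kodaira vanishing on its thickenings, which we adapt in Lemma~\ref{lemma:filtered}, was carried out in characteristic zero in \cite{BBLSZ:stab}.

\begin{remark}
We do not determine whether the condition $k\le p$ can be removed from Theorem~\ref{theorem:main}(2). This concerns only orders $t>p$, which lie outside Question~\ref{question:main}.
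\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Varieties are irreducible, and $F$ denotes the absolute Frobenius. Over an arbitrary field, $\tilde F_t$ is injective if it is so over the algebraic closure; our assumption on $\FF$ therefore costs nothing in the injectivity statements.

Set $U\colonequals\Spec S\smallsetminus\{0\}$, with projection $q\colon U\to\PP^n$. Let $Y\colonequals q^{-1}(X)$ be the punctured cone over $X$, let $\calI$ be its ideal sheaf, and set $\calN\colonequals\calI/\calI^2$.

A \emph{graded complex} is a complex of $\GG_m$-equivariant quasicoherent sheaves on $U$ whose differentials are additive and preserve degrees. Its hypercohomology, written $H^j(-)$, is computed by the \v Cech complex on $x_0,\dots,x_n$, and so is graded. Shifts in degree are denoted as usual, so $\Omega^1_U\cong\calO_U(-1)^{n+1}$. For a coherent sheaf $\calM$ on $\PP^n$, one has
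\[
{[H^j(q^*\calM)]}_\ell=H^j(\PP^n,\calM(\ell)).
\]

\begin{lemma}
\label{lemma:filtered}
Let $C=(C^0\to C^1\to\cdots)$ be a graded complex, filtered by graded subcomplexes $C=\Fil^0C\supseteq\Fil^1C\supseteq\cdots$. Fix $k$, and suppose that for each $a\ge0$:
\begin{enumerate}[\quad\rm(1)]
\item for $i\ge1$, the sheaf $\gr^aC^i$ is a direct sum of sheaves $(\gr^{a-b}C^0)(-b)$ with $1\le b\le a$;
\item ${[H^j(\gr^aC)]}_{<0}=0$ for $j<k$.
\end{enumerate}
Then ${[H^k(C/\Fil^tC)]}_0\to{[H^k(C^0/\Fil^tC^0)]}_0$ is injective for each $t\ge1$.
\end{lemma}

\begin{proof}
Let $C^{\ge1}$ be the subcomplex obtained by deleting $C^0$. We prove by induction on $a$ that
\begin{equation}
\label{equation:kodaira}
{[H^j(\gr^aC^0)]}_{<0}=0\quad\text{ for }j<k.
\end{equation}
By (1) and the inductive hypothesis, ${[H^j(\gr^aC^i)]}_{\le0}=0$ for $i\ge1$ and $j<k$; if $a=0$, these sheaves are zero. It follows that
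\begin{equation}
\label{equation:tail}
{[H^j(\gr^aC^{\ge1})]}_{\le0}=0\quad\text{ for }j\le k.
\end{equation}
Now \eqref{equation:kodaira} follows from (2) and the exact sequence
\[
H^j(\gr^aC)\to H^j(\gr^aC^0)\to H^{j+1}(\gr^aC^{\ge1}).
\]
This completes the induction, so \eqref{equation:tail} holds for all $a$. Hence ${[H^k(C^{\ge1}/\Fil^tC^{\ge1})]}_0$ vanishes, and this group surjects onto the kernel in question.
\end{proof}

Let $\calD$ be the divided power envelope of $\calI$ in $\calO_U$. Write $\calJ^{\langle a\rangle}$ for the $a$-th divided power of its defining ideal, with $\calJ^{\langle a\rangle}=\calD$ for $a\le0$. We use the following standard facts, valid since $Y$ and $U$ are smooth, see \cite[\S3, \S6]{BO}. The quotient $\calJ^{\langle a\rangle}/\calJ^{\langle a+1\rangle}$ is the divided power $\Gamma^a\calN$. The exterior derivative extends to $\calD$ by the rule $d\gamma_a(f)=\gamma_{a-1}(f)\,df$ for $f\in\calI$. One thus obtains a filtered graded complex $D$, where
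\[
D^i\colonequals\calD\otimes\Omega^i_U,\qquad
\Fil^aD^i\colonequals\calJ^{\langle a-i\rangle}\otimes\Omega^i_U,\qquad
\gr^aD^i=\Gamma^{a-i}\calN\otimes\Omega^i_U.
\]
It satisfies condition (1) of Lemma~\ref{lemma:filtered}. Since $f^p=p!\,\gamma_p(f)=0$ in $\calD$ for $f\in\calI$, there is a natural map
\[
\calO_U/(\calI^t+\calI^{[p]})\to\calD/\calJ^{\langle t\rangle}.
\]
This is an isomorphism for $t\le p$, because $\Sym^a\calN\to\Gamma^a\calN$ is one for $a<p$.

The next lemma is a form of the filtered Poincar\'e lemma of \cite{BO}.

\begin{lemma}
\label{lemma:poincare}
The restriction map $D\to\Omega^\bullet_Y$ induces quasi-isomorphisms
\[
\gr^aD\to\Omega^a_Y[-a]\qquad\text{and}\qquad D/\Fil^tD\to\Omega^{<t}_Y,
\]
where $\Omega^{<t}_Y$ is the complex $\calO_Y\to\cdots\to\Omega^{t-1}_Y$.
\end{lemma}

\begin{proof}
It is enough to treat the first map. Locally $\Omega^1_U|_Y=\calN\oplus\Omega^1_Y$, so $\gr^aD$ is the direct sum of the complexes $K_{a-b}\otimes\Omega^b_Y[-b]$ for $0\le b\le a$, where
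\[
K_m\colonequals\big(\Gamma^m\calN\to\Gamma^{m-1}\calN\otimes\calN\to\cdots\to\wedge^m\calN\big).
\]
This is the dual of the degree $m$ strand of the Koszul complex of $\Sym(\calN^\vee)$. It is therefore exact for $m>0$, while $K_0=\calO_Y$.
\end{proof}

The map $f\mapsto f^p$ from $\calO_X$ to $\Omega^\bullet_X$ induces a ring homomorphism
\[
\Phi\colon H^*(X,\calO_X)\to H^*_\dR(X).
\]
Since $f\mapsto f^p$ identifies $\calO_X$ with $\calH^0(\Omega^\bullet_X)$, the map $\Phi$ is injective on $H^0$ and $H^1$. Let $h\in H^2_\dR(X)$ be the first Chern class of $\calO_X(1)$, and define
\[
N^k(X)\colonequals\big\{\eta\in H^k(X,\calO_X)\ \big|\ \Phi(\eta)\in h\cdot H^{k-2}_\dR(X)\big\}.
\]

\begin{lemma}
\label{lemma:gysin}
The group $N^k(X)$ is the kernel of $q^*\circ\Phi\colon H^k(X,\calO_X)\to H^k_\dR(Y)$.
\end{lemma}

\begin{proof}
As $Y$ is a $\GG_m$-torsor over $X$, there are degree-preserving exact sequences
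\begin{equation}
\label{equation:euler}
0\to q^*\Omega^a_X\to\Omega^a_Y\to q^*\Omega^{a-1}_X\to0.
\end{equation}
In degree zero, they give an exact sequence of complexes
\[
0\to\Omega^\bullet_X\to{[q_*\Omega^\bullet_Y]}_0\to\Omega^\bullet_X[-1]\to0.
\]
Where $x_i\neq0$, this is split by multiplication with $dx_i/x_i$. These splittings differ by the cocycle $d\log(x_i/x_j)$, so the connecting map is, up to sign, multiplication by $h$. The kernel of $q^*$ on $H^k_\dR(X)$ is therefore $h\cdot H^{k-2}_\dR(X)$.
\end{proof}

We also need two results from the paper of Deligne and Illusie, the second due to Raynaud.

\begin{theorem}[{\cite[Th\'eor\`eme~2.1, Corollaire~2.8]{DI}}]
\label{theorem:DI}
Let $Z$ be a smooth variety that lifts to~$W_2(\FF)$.
\begin{enumerate}[\quad\rm(1)]
\item The map $\calO_Z\to\tau_{<p}F_*\Omega^\bullet_Z$, given by $f\mapsto f^p$, has a left inverse in the derived category. Here $\tau_{<p}$ is the canonical truncation.
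\item If $Z$ is projective and $\calL$ is ample, then $H^j(Z,\Omega^a_Z\otimes\calL^{-1})=0$ for $a+j<\min\{p,\dim Z\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{remark:trivial}
Projective space is Frobenius split. Tensoring a splitting with $\calO_X$ shows that $\tilde F_t$ is injective once $X_t$ is defined by $I^{[p]}$. Since $X$ is locally defined by $n-\dim X$ equations, this is the case for $t>(n-\dim X)(p-1)$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Liftable varieties}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All three cases of Theorem~\ref{theorem:main} come from a comparison of $\ker\tilde F_t$ with $N^k(X)$.

\begin{theorem}
\label{theorem:kernel}
Let $X\subset\PP^n$ be a smooth variety, and consider $\tilde F_t$ on $H^k(X,\calO_X)$.
\begin{enumerate}[\quad\rm(1)]
\item If $t\le p$, then $N^k(X)\subseteq\ker\tilde F_t$.
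\item If $t>k$, then $\ker\tilde F_t\subseteq N^k(X)$, provided that
\begin{equation}
\label{equation:AN}
{[H^j(Y,\Omega^a_Y)]}_{<0}=0\quad\text{ for }a+j<k.
\end{equation}
\end{enumerate}
In particular, if \eqref{equation:AN} holds, then $\ker\tilde F_t=N^k(X)$ for all $t$ with $k<t\le p$.
\end{theorem}

\begin{proof}
For $f\in\calO_U$, the element $f^p$ of $\calD$ is closed, and depends only on $f$ modulo $\calI$. This defines a map of complexes $\calO_Y\to D$, and hence a commutative diagram
\[
\begin{CD}
H^k(X,\calO_X) @>\alpha>> {[H^k(D/\Fil^tD)]}_0\\
@V{\tilde F_t}VV @VV\beta V\\
H^k(X_t,\calO_{X_t}) @>\gamma>> {[H^k(\calD/\calJ^{\langle t\rangle})]}_0.
\end{CD}
\]
Lemma~\ref{lemma:poincare} identifies $\alpha$ with the composition of $q^*\circ\Phi$ and the projection
\[
H^k_\dR(Y)\to H^k(\Omega^{<t}_Y).
\]
The projection is injective for $t>k$, since then $H^k(\Omega^{\ge t}_Y)=0$. By Lemma~\ref{lemma:gysin}, we have $N^k(X)\subseteq\ker\alpha$, with equality when $t>k$.

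If $t\le p$, then $\gamma$ is an isomorphism, so $\ker\alpha\subseteq\ker\tilde F_t$. This proves (1).

By Lemma~\ref{lemma:poincare}, hypothesis \eqref{equation:AN} is condition (2) of Lemma~\ref{lemma:filtered} for the complex~$D$. When it holds, $\beta$ is injective, so $\ker\tilde F_t\subseteq\ker\alpha$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}, cases \textup{(1)} and \textup{(2)}]
By Theorem~\ref{theorem:kernel}(2), we must check that \eqref{equation:AN} holds and that $N^k(X)=0$.

If $k\le1$, then \eqref{equation:AN} holds because $H^0(X,\calO_X(\ell))=0$ for $\ell<0$, and $N^k(X)$ vanishes because $\Phi$ is injective on $H^k$.

In case (2), we may assume $k\le\min\{p,\dim X\}$. Then \eqref{equation:AN} follows from Theorem~\ref{theorem:DI}(2) and the sequence \eqref{equation:euler}. The $\GG_m$-torsor attached to a lift of $(X,\calO_X(1))$ is a lift of $Y$. Consider the following factorization of $q^*\circ\Phi$:
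\[
H^k(X,\calO_X)\to H^k(Y,\calO_Y)\to H^k(Y,\tau_{<p}F_*\Omega^\bullet_Y)\to H^k_\dR(Y).
\]
The first map is the inclusion of the degree zero component. The second is injective by Theorem~\ref{theorem:DI}(1). The kernel of the third is a quotient of $H^{k-1}(Y,\tau_{\ge p}F_*\Omega^\bullet_Y)$, which is zero since $k\le p$. Lemma~\ref{lemma:gysin} now gives $N^k(X)=0$.
\end{proof}

Fermat hypersurfaces show that the order $\dim X+1$ is optimal in suitable characteristics, see \cite[Example~3.1]{BBLSZ}. The next example treats every cohomological degree and every characteristic.

\begin{example}
\label{example:sharp}
Let $E$ be a supersingular elliptic curve, and take any projective embedding of $X\colonequals E^d$. Let $\eta_i\in H^1(X,\calO_X)$ be the pullback of a generator of $H^1(E,\calO_E)$ from the $i$-th factor. For $1\le k\le d$, the product $\eta_1\cdots\eta_k$ is nonzero.

Let $\mathfrak a$ be the ideal sheaf of $X$ in $X_k$. As Frobenius kills $\eta_i$, the class $\tilde F_k(\eta_i)$ comes from $H^1(X_k,\mathfrak a)$. Since $\tilde F_k$ is multiplicative and $\mathfrak a^k=0$, we obtain
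\[
\tilde F_k(\eta_1\cdots\eta_k)=0.
\]
Thus no order $t\le k$ works on $H^k(X,\calO_X)$; if $k\ge p$, this excludes all $t\le p$. The embedding may be chosen to lift, for instance the Segre embedding of a product of plane cubics.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complete intersections}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here a degree count replaces Theorem~\ref{theorem:DI}, so no condition on $p$ is needed.

\begin{proof}[Proof of Theorem~\ref{theorem:main}, case \textup{(3)}]
We may assume $k\le d\colonequals\dim X$. Since $S/I$ is Cohen-Macaulay, ${[H^j(Y,\calO_Y)]}_{<0}=0$ for $j<d$. The sheaf $\calN$ is a direct sum of sheaves $\calO_Y(-e)$ with $e\ge1$. Hence each term $\Gamma^{a-i}\calN\otimes\Omega^i_U$ of $\gr^aD$ is a direct sum of sheaves $\calO_Y(-b)$ with $b\ge a$. It follows that ${[H^j(\gr^aD)]}_{<a}=0$ for $j<d$. By Lemma~\ref{lemma:poincare},
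\begin{equation}
\label{equation:ci}
{[H^j(Y,\Omega^a_Y)]}_{<a}=0\quad\text{ for }a+j<d.
\end{equation}
In particular, \eqref{equation:AN} holds.

The conjugate spectral sequence
\[
E_2^{j,a}=H^j\big(Y,\calH^a(\Omega^\bullet_Y)\big)\ \Longrightarrow\ H^{j+a}_\dR(Y)
\]
is graded, and the inverse Cartier operator gives bijections $H^j(Y,\Omega^a_Y)\to E_2^{j,a}$ that multiply degrees by $p$. A differential with target $E_r^{k,0}$ has source $E_r^{k-r,\,r-1}$, where $r\ge2$. This source vanishes in degree zero, by \eqref{equation:ci} with $a=r-1\ge1$. The edge map $E_2^{k,0}\to H^k_\dR(Y)$ is thus injective in degree zero, where it is $q^*\circ\Phi$. Hence $N^k(X)=0$, and Theorem~\ref{theorem:kernel}(2) applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Varieties with trivial canonical bundle}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

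Frobenius split varieties are known to lift to $W_2(\FF)$, see \cite{Zdanowicz} and, for a generalization, \cite{Yobuko}. The argument below is in the same spirit, with $F_*\calO_{X_p}$ in place of $F_*\calO_X$.

\begin{proof}[Proof of Theorem~\ref{theorem:cy}]
The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) are immediate, and (2)$\Rightarrow$(3) follows from Theorem~\ref{theorem:main}. Assume (4), so that $\tilde F_p$ is injective on $H^d(X,\calO_X)$.

Let $\tilde\calO$ be the structure sheaf of $\PP^n_{W_2(\FF)}$, and let $\phi$ be the Frobenius lift with $\phi(x_i)=x_i^p$. Define $\delta\colon\tilde\calO\to\calO_{\PP^n}$ by $\phi(f)=f^p+p\,\delta(f)$. With bars denoting reduction modulo $p$, one has $\delta(p)=1$ and
\[
\delta(fg)=\bar f^p\delta(g)+\bar g^p\delta(f),\qquad
\delta(f+g)=\delta(f)+\delta(g)-\sum_{i=1}^{p-1}\frac1p\binom pi\bar f^i\bar g^{p-i}.
\]
Let $\calK\subset\tilde\calO$ be the ideal of $X$; it contains $p$. By these identities, the induced map $\delta\colon\calK\to\calO_{X_p}$ is additive, and satisfies $\delta(fg)=\bar f^p\delta(g)$ for $f\in\tilde\calO$ and $g\in\calK$. In particular, it kills $\calK^2$. The Frobenius map from $\calO_X$ to $\calO_{X_p}$ therefore factors as
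\[
\begin{CD}
\calO_X @>{1\,\mapsto\,p}>> \calK/\calK^2 @>\delta>> \calO_{X_p}.
\end{CD}
\]
Consequently $H^d(X,\calO_X)\to H^d(X,\calK/\calK^2)$ is injective. As $\omega_X\cong\calO_X$, Serre duality shows that
\[
\Hom(\calK/\calK^2,\calO_X)\to\Hom(\calO_X,\calO_X)
\]
is surjective. Hence there is an $\tilde\calO$-linear map $\calK\to\calO_X$ sending $p$ to $1$. Its kernel $\calK'$ satisfies $\calK'+p\tilde\calO=\calK$ and $(\calK':p)=\calK$. The first equality says that $\tilde\calO/\calK'$ reduces to $\calO_X$ modulo $p$, and the second then says that it is flat over $W_2(\FF)$. This proves (1).
\end{proof}

The first counterexample uses a line bundle on a superspecial abelian surface whose Chern class is a nonzero global $2$-form. Such classes on superspecial surfaces appear in the work of Ogus \cite{Ogus:K3}; we construct one directly.

\begin{proof}[Proof of Theorem~\ref{theorem:negative}\textup{(1)}]
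Let $E$ be a supersingular elliptic curve, and let $\varphi\colon E\to E'$ be its relative Frobenius. Let $\omega\in H^1_\dR(E')$ be the class of a nonzero global $1$-form. By Serre duality, we may choose $\theta\in H^1_\dR(E')$ with $\omega\theta=c_1(\calO(o))$, where $o$ is the origin of $E'$. This class is nonzero, so $\theta\notin\FF\omega$. In other words, $\theta$ has nonzero image in $H^1(E',\calO_{E'})$.

Let $\sigma$, $\pi_1$, $\pi_2$ be the addition map and the projections from $E'\times E'$ to $E'$. On $H^1_\dR$, the K\"unneth formula gives $\sigma^*=\pi_1^*+\pi_2^*$. The line bundle
\[
\mathcal P\colonequals\sigma^*\calO(o)\otimes\pi_1^*\calO(-o)\otimes\pi_2^*\calO(-o)
\]
therefore has Chern class $\pi_1^*\omega\cdot\pi_2^*\theta+\pi_2^*\omega\cdot\pi_1^*\theta$.

Pullback by $\varphi$ kills $1$-forms, and identifies $\calO_{E'}$ with the sheaf of $p$-th powers in $\calO_E$. Hence $\varphi^*\omega=0$, and $\varphi^*\theta=\Phi(\alpha)$ for some nonzero $\alpha\in H^1(E,\calO_E)$. Since $E'$ is supersingular, the image of the injection $\Phi\colon H^1(E',\calO_{E'})\to H^1_\dR(E')$ lies in the kernel $\FF\omega$ of the projection to $H^1(E',\calO_{E'})$. Thus $\omega=\Phi(\beta)$ for some nonzero $\beta$.

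Set $X\colonequals E\times E'\times E^{d-2}$, and let $\calM$ be the pullback to $X$ of $(\varphi\times\mathrm{id})^*\mathcal P$. Viewing $\alpha$ and $\beta$ as classes on $X$ via the first two projections, we have shown that
\[
c_1(\calM)=\Phi(\beta\alpha).
\]
Choose a line bundle $\mathcal A$ so ample that $\calM\otimes\mathcal A^p$ is very ample, and use the latter to embed~$X$. Since $c_1(\mathcal A^p)=0$, we have $h=\Phi(\beta\alpha)$. As $\Phi$ is multiplicative,
\[
\beta\alpha\cdot H^{k-2}(X,\calO_X)\ \subseteq\ N^k(X).
\]
The left side is nonzero for $2\le k\le d$ by the K\"unneth formula. Now apply Theorem~\ref{theorem:kernel}(1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Veronese embeddings}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To detect the classes in $N^k(X)$, we replace $D$ by the descent complex of Frobenius.

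For a vector bundle $\calE$, let $T(\calE)$ be the quotient of $\Sym\calE$ by the $p$-th powers of the sections of $\calE$. It is a Hopf algebra in which $\calE$ is primitive; we call its symmetric degree the \emph{weight}. Let $\calH_i(\calE)$ be the $i$-th cohomology sheaf of the cobar complex of $T(\calE)$ with trivial coefficients. Locally, this is the cohomology of the group scheme $\alpha_p^r$, where $r$ is the rank of $\calE$.

The periodic resolution of $\FF$ over $\FF[z]/(z^p)$ shows that $H^i(\alpha_p,\FF)$ has rank one, with weight $ip/2$ for $i$ even, and $(i-1)p/2+1$ for $i$ odd. By the K\"unneth formula, $\calH_i(\calE)$ is a vector bundle with weights at most $ip/2$.

\begin{proof}[Proof of Theorem~\ref{theorem:veronese}]
We may assume $k\le d\colonequals\dim X$. Consider the Hopf algebra
\[
\Lambda\colonequals\FF[e_0,\dots,e_n]/(e_0^p,\dots,e_n^p),
\]
where the $e_i$ are primitive of degree one, and let $\Lambda_+$ be its augmentation ideal. The coaction $\mu(x_i)=x_i+e_i$ makes $F\colon U\to U$ a torsor under $\Spec\Lambda$. Its restriction over $Y$ has structure sheaf $\calR\colonequals\calO_U/\calI^{[p]}$. Let $B$ be the normalized cobar complex of the comodule $\calR$, so that
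\[
B^i=\calR\otimes_\FF\Lambda_+^{\otimes i}.
\]
This is a graded complex. By faithfully flat descent, the $p$-th power map $\calO_Y\to B$ is a quasi-isomorphism.

Since $\mu(\calI^a)\subseteq\sum_b\calI^{a-b}\otimes{[\Lambda]}_b$, where $\calI^j=\calO_U$ for $j\le0$, the formula
\[
\Fil^aB^i\colonequals\bigoplus_b\calI^{a-b}\calR\otimes{[\Lambda_+^{\otimes i}]}_b
\]
defines a filtration by subcomplexes. It is finite on each term, and satisfies condition (1) of Lemma~\ref{lemma:filtered}. The map $\tilde F_t$ is the composition
\begin{equation}
\label{equation:cobar}
H^k(X,\calO_X)\cong{[H^k(B)]}_0\to{[H^k(B/\Fil^tB)]}_0\to{[H^k(B^0/\Fil^tB^0)]}_0.
\end{equation}

We compute the cohomology sheaves of $\gr B$. One has $\gr\calR=T(\calN)$, and $e_i\mapsto dx_i$ identifies $\calO_Y\otimes\Lambda$ with $T(\Omega^1_U|_Y)$. The induced coaction on $T(\calN)$ is $\calO_Y$-linear, and sends $f\in\calN$ to $f\otimes1+1\otimes df$. Locally,
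\[
T(\Omega^1_U|_Y)=T(\calN)\otimes T(\Omega^1_Y),
\]
so $T(\calN)$ is induced from the trivial representation of the subgroup $\Spec T(\Omega^1_Y)$. By Shapiro's lemma, the natural map from $\gr B$ to the cobar complex of $T(\Omega^1_Y)$ is a quasi-isomorphism. Moreover, $\Omega^1_Y=q^*\calE$ by \eqref{equation:euler}, where $\calE$ is the extension of $\calO_X$ by $\Omega^1_X$ with class $\pm c_1(\calO_X(1))\in H^1(X,\Omega^1_X)$. Thus $\calH^i(\gr^aB)$ is the weight $a$ part of $q^*\calH_i(\calE)$.

If $a\ge t>kp/2$, this sheaf is zero for all $i\le k$. Hence $H^k(\Fil^tB)=0$, and the first arrow in \eqref{equation:cobar} is injective.

As $\calO_X(1)\cong\calL^m$, the bundle $\calE$ depends only on $m$ modulo $p$. Serre duality and Serre vanishing, applied to finitely many bundles, show that for $m\gg0$ one has
\[
H^j\big(X,\calH_i(\calE)\otimes\calL^{-m\ell}\big)=0\quad\text{ for all }i,j<d\text{ and }\ell\ge1.
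\]
The hypercohomology spectral sequence then gives condition (2) of Lemma~\ref{lemma:filtered} for $B$. So the second arrow in \eqref{equation:cobar} is injective as well.
\end{proof}

\begin{remark}
\label{remark:veronese}
For $p=2$, the bound reads $t\ge k+1$, which is optimal by Example~\ref{example:sharp}. For $k=2$, it reads $t\ge p+1$. This too is optimal: the proof of Theorem~\ref{theorem:negative}(1) applies to $(\calM\otimes\mathcal A^p)^m$ for each $m$ prime to $p$, since $h$ changes only by a nonzero scalar.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Varieties of large codimension}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To prove Theorem~\ref{theorem:negative}(2), we take a variety $V$ for which $\calO_V\to F_*\calO_{V_t}$ does not split, and find a subvariety whose cohomology detects this. The subvariety comes from a relative version of the Godeaux-Serre construction, cf.~\cite{Serre, Raynaud, ABM}. We first record two standard facts.

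\begin{lemma}
\label{lemma:bertini}
Let $d\ge1$, and let $\pi\colon Z\to V$ be a morphism of projective varieties, where $V$ is smooth and $\dim V>2d$. Suppose $\pi$ is smooth on an open set $Z^\circ$ whose complement has codimension greater than $d$. If $\calL$ is very ample on $Z$, then $\dim Z-d$ general sections of $\calL$ define a smooth variety $X\subset Z^\circ$ of dimension $d$, and $\pi|_X$ is a closed immersion.
\end{lemma}

\begin{proof}
All but the last assertion is Bertini's theorem. Set $r\colonequals\dim Z-d$. The length two subschemes of the fibres of $Z^\circ\to V$ form a family of dimension at most $2\dim Z-\dim V$, which is less than $2r$. Each imposes $2r$ independent linear conditions on an $r$-tuple of sections of $\calL$. A general $X$ thus contains none of them, so $\pi|_X$ is injective on points and on tangent vectors.
\end{proof}

\begin{lemma}
\label{lemma:lefschetz}
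Let $\calL$ be an ample line bundle and $\calM$ a vector bundle on a smooth projective variety $P$. Let $m\gg0$. If $P'\subset P$ has dimension $d$, and is defined by $\dim P-d$ sections of~$\calL^m$, then $H^i(P,\calM)\to H^i(P',\calM|_{P'})$ is bijective for $i<d$, and injective for $i=d$.
\end{lemma}

\begin{proof}
Take $m$ so large that $H^i(P,\calM\otimes\calL^{-mj})=0$ for $i<\dim P$ and $j\ge1$. The Koszul resolution of the ideal sheaf $\calI_{P'}$ then gives $H^i(P,\calM\otimes\calI_{P'})=0$ for $i\le d$.
\end{proof}

\begin{theorem}
\label{theorem:detect}
Let $d\ge2$, and let $V$ be a smooth projective variety with $\dim V>2d$ and $H^1(V,\calO_V)=0$. Suppose that
\begin{equation}
\label{equation:extension}
0\to\calO_V\to\calF\to\calQ\to0
\end{equation}
is a nonsplit exact sequence of vector bundles. Then there is a smooth subvariety $X\subset V$ of dimension $d$ such that $H^2(X,\calO_X)\to H^2(X,\calF|_X)$ is not injective.
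\end{theorem}

\begin{proof}
We keep the names $\calF$ and $\calQ$ for their pullbacks to any $V$-scheme. Let $Q$ be the total space of $\calQ$, viewed as a group scheme over $V$, and let $G\colonequals\Spec T(\calQ^\vee)$ be the kernel of the relative Frobenius $Q\to Q^{(p)}$. Let $P\to V$ be the bundle of lines in $(\calQ\oplus\calO_V)^{d+1}$. The group $G$ acts on $P$ by
\[
g\cdot[v_0,a_0,\dots,v_d,a_d]=[v_0+a_0g,\ a_0,\ \dots,\ v_d+a_dg,\ a_d].
\]
On the open set $P_i$ where $a_i\neq0$, the section $u_i\colonequals v_i/a_i$ of $\calQ$ satisfies
\begin{equation}
\label{equation:translate}
u_i(gx)=u_i(x)+g.
\end{equation}
Together with the invariant coordinates $a_j/a_i$ and $(v_j-a_ju_i)/a_i$ for $j\neq i$, it identifies $P_i$ with $Q\times_VR_i$. Here $R_i$ is a vector bundle over $V$, and $G$ acts by translation on $Q$.

Let $Z$ be the quotient $P/G$, that is, the space $P$ with its sheaf of invariant functions. This sheaf lies between $\calO_P^p$ and $\calO_P$, and contains the functions from $V$. So $Z$ is a projective variety over $V$, and $\rho\colon P\to Z$ is a finite homeomorphism. The open sets $Z_i\colonequals\rho(P_i)\cong Q^{(p)}\times_VR_i$ are smooth over $V$, and the complement of their union has codimension $d+1$.

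Apply Lemma~\ref{lemma:bertini} to a high power of an ample line bundle on $Z$. We obtain a smooth variety $X\subset\bigcup Z_i$ of dimension $d$ that embeds in $V$. The subscheme $X'\colonequals\rho^{-1}(X)$ of $P$ is $G$-stable. Since $d\ge2$, Lemma~\ref{lemma:lefschetz} gives
\[
H^1(X',\calO_{X'})\cong H^1(V,\calO_V)=0\qquad\text{and}\qquad H^1(X',\calQ^\vee)\cong H^1(V,\calQ^\vee).
\]
In particular, \eqref{equation:extension} does not split on $X'$.

Choose an affine open cover $\{X_\lambda\}$ of $X$ with $X_\lambda\subset Z_{i(\lambda)}$. Set $X'_\lambda\colonequals\rho^{-1}(X_\lambda)$, and let $u_\lambda$ be the restriction of $u_{i(\lambda)}$ to $X'_\lambda$. The differences $u_i-u_j$ are invariant by \eqref{equation:translate}. Hence $u_\lambda-u_\nu=\rho^*\xi_{\lambda\nu}$ for a cocycle $(\xi_{\lambda\nu})$ on $X$ with values in $\calQ$. It suffices to show that its image under the connecting map $H^1(X,\calQ)\to H^2(X,\calO_X)$ is nonzero.

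Suppose the image is zero. Then $(\xi_{\lambda\nu})$ lifts to a cocycle $(\tilde\xi_{\lambda\nu})$ on $X$ with values in $\calF$. Lift each $u_\lambda$ to a section $\tilde u_\lambda$ of $\calF$ on the affine scheme $X'_\lambda$. The sections $\tilde u_\lambda-\tilde u_\nu-\rho^*\tilde\xi_{\lambda\nu}$ form a cocycle with values in $\calO_{X'}$. As $H^1(X',\calO_{X'})=0$, we may adjust the lifts so that
\[
\tilde u_\lambda-\tilde u_\nu=\rho^*\tilde\xi_{\lambda\nu}.
\]
The right side is $G$-invariant. So the sections $\tilde u_\lambda(gx)-\tilde u_\lambda(x)$ glue to a section of $\calF$ on $G\times_VX'$, that is, to an element
\[
s\in H^0\big(X',\,T(\calQ^\vee)\otimes\calF\big).
\]
By \eqref{equation:translate}, the image of $s$ in $T(\calQ^\vee)\otimes\calQ$ is the tautological section $g$, which is the identity element of $\calQ^\vee\otimes\calQ$. The weight one component of $s$ is therefore a splitting of \eqref{equation:extension} on $X'$, a contradiction.
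\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:negative}\textup{(2)}]
Set $c\colonequals n-4d-3$; it suffices to treat $t=c(p-1)$. Let $V\subset\PP^n$ be a smooth complete intersection of $c$ forms of degree $e>(p-1)(n+1)$. Then $\dim V=4d+3$, the group $H^1(V,\calO_V)$ is zero, and $\omega_V=\calO_V(ce-n-1)$.

The $\calO_V$-module $\calF\colonequals F_*\calO_{V_t}$ is filtered by the powers of the ideal of $V$. The top graded piece is $F_*\calO_V$, and the others are direct sums of sheaves $F_*(\calO_V(-je))$ with $0<j<t$. These sheaves and $F_*\calO_V/\calO_V$ are locally free, so $\calF$ and $\calQ\colonequals\calF/\calO_V$ are vector bundles. Duality for Frobenius gives
\[
\Hom\big(F_*(\calO_V(-je)),\,\calO_V\big)\cong H^0\big(V,\,\omega_V^{1-p}(je)\big).
\]
This vanishes for $0\le j<t$, because
\[
je-(p-1)(ce-n-1)\ \le\ -e+(p-1)(n+1)\ <\ 0.
\]
Hence $\Hom(\calF,\calO_V)=0$, and $\calO_V\to\calF$ does not split. By Theorem~\ref{theorem:detect}, there is a smooth variety $V'\subset V$ of dimension $2d+1$, and a nonzero class $\eta\in H^2(V',\calO_{V'})$ that vanishes in $H^2(V',\calF|_{V'})$.

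Let $A$ be an abelian variety of dimension $k-2$, and let $\theta$ be a generator of $H^{k-2}(A,\calO_A)$. Apply Lemmas~\ref{lemma:bertini} and~\ref{lemma:lefschetz} to $V'\times A\to V'$. Since $k\le d$, we obtain a smooth variety $X\subset V'\times A$ of dimension $d$ that embeds in $V'$, and on which
\[
\eta|_X\cdot\theta|_X\ \in\ H^k(X,\calO_X)
\]
is nonzero. Regard $X$ as a subvariety of $\PP^n$ via $X\subset V'\subset V$. Then $X_t\subset V_t$, so the map $\calO_X\to F_*\calO_{X_t}$ factors through $\calF|_X$. It follows that $\tilde F_t(\eta|_X)=0$. As $\tilde F_t$ is multiplicative, it also kills the nonzero class $\eta|_X\cdot\theta|_X$.
\end{proof}

\end{document}
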